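\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title{A Short Proof of Full Pass-Through in Auctions with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{bu2026} study auctions in which bidders sink hidden investments in quality and the winner is paid a reward of $t$ per unit of realized quality. Their main theorem says that, with many bidders, it is optimal to set $t$ equal to the auctioneer's marginal benefit $\omega$ from quality.

We give a short, self-contained proof. Revenue is welfare minus the bidders' rent. For every number of bidders, welfare rises as $t$ moves toward $\omega$. Under every contract, the rent is at most a constant times the expected gap between the two highest types, and this gap vanishes. The argument treats any number of actions at once and recovers all the revenue formulas in the original theorem. It also gives revenue equivalence, a guarantee for finitely many bidders, and the asymptotic optimality of full pass-through among nonlinear contracts.
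\end{abstract}

\section{Introduction}
Suppose that a platform auctions a slot to advertisers who must design their ads before bidding. A better ad is worth more to its owner and to the platform. But design effort is hidden, and it is wasted if the ad loses. To encourage effort, the platform can promise the winner a reward that grows with the quality eventually observed.

\citet{bu2026} introduced this model and asked how large the reward should be. They proved that \emph{full pass-through} is optimal in a large market: the winner should receive the auctioneer's entire benefit from quality. Their proofs compute the limiting revenue from the distributions of the two highest bids and then optimize it.

In this paper, we avoid that computation by asking two easier questions.
\begin{enumerate}
    \item Which reward maximizes the total surplus of the auctioneer and the bidders?
    \item How much of this surplus can the bidders keep?
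\end{enumerate}
The answer to the first is full pass-through, because a bidder who receives the whole benefit of her effort chooses that effort efficiently. The answer to the second is a vanishing amount, whatever the contract.

\subsection{Our Results}
Theorem~\ref{thm:main} contains both forms of the main result of \citet{bu2026}. The first is their Theorem~3.7, for two actions, which includes the convergence of the optimal reward and the limiting revenues with and without a contract. The second is their Theorem~B.3, which says that the limiting revenue is maximized at $t=\omega$ for any number of actions. We use none of their lemmas. In particular, we prove the existence and uniqueness of the equilibrium to which the theorem refers.

The simplification lies in three places.
\begin{itemize}
    \item We never evaluate the auction payment in the revenue calculation. Transfers cancel from welfare, so the density of the second-highest type and the integration by parts in the original proofs are not needed.
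    \item One monotonicity property of welfare rules out all rewards far from $\omega$. It replaces both the optimization by derivatives and the separate argument that the optimal reward stays bounded.
    \item The equilibrium action is the maximizer of an explicit expression. We need no threshold-selection algorithm and no separate treatment of two actions.
\end{itemize}
The conclusions are also somewhat stronger. We bound the loss from using $t=\omega$ for every number of bidders, and we show that the optimal reward converges for any number of actions. Corollary~\ref{cor:nonlinear} gives asymptotic answers to two questions left open by \citet{bu2026}, on nonlinear contracts and nonlinear benefits.

\subsection{Related Work}
\paragraph{Auctions with contract design.}
The closest earlier argument is the proof of Theorem~B.3 in \citet{bu2026}. It characterizes actions by a deviation that leaves the bid unchanged, changes variables to the winning probability, arrives at the integral~\eqref{eq:limit} below, and maximizes the integrand pointwise. We reuse these ideas. What we add is the observation that the integrand is already the welfare before any limit is taken, and that the remainder is small uniformly over contracts. The utility formula in our Lemma~\ref{lem:key} also appears in their analysis of the first-price auction, where it serves to construct the bids.

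\paragraph{Pre-auction investments and endogenous valuations.}
Computing rents from imitation inequalities is the method of \citet{myerson1981}. \citet{gershkov2021} optimize out a hidden investment to obtain a utility that is convex in the winning probability. Our existence proof uses this device, as does the first-price analysis of \citet{bu2026}. The principle that agents invest efficiently when they receive their marginal contribution is classical; see \citet{rogerson1992}.

\paragraph{Auctioning incentive contracts.}
The idea of handing a firm the whole social benefit of its decisions and recovering the subsidy through bidding goes back to \citet{loeb1979}. \citet{mcafee1986} and \citet{laffont1987} study the trade-off between incentives and rents when a contract is auctioned and only the winner exerts effort. Our proof applies this reasoning to a setting where losers also bear their costs.

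\subsection{Structure of This Paper}
Sect.~\ref{sec:prelim} sets up the model. Sect.~\ref{sec:spa} contains the whole proof of the main theorem. Sect.~\ref{sec:other} derives the consequences for other auctions and contracts, and Sect.~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}
The model is that of \citet{bu2026} with identically distributed types.

\paragraph{Bidder.}
There are $n\ge2$ bidders. Their private types are drawn independently from a distribution on $[0,B]$ whose distribution function $D$ is continuous and strictly increasing, with $D(0)=0$. Knowing her type, each bidder takes a hidden action $j\in\{1,\ldots,m\}$, where $m\ge2$, and pays its cost $c_j$ whether or not she wins. Action $j$ generates a quality $q\sim\mathbf{s}_j$ in a bounded set $Q\subseteq\mathbb{R}_{\ge0}$. Higher actions cost strictly more, and their quality distributions are strictly higher in first-order stochastic dominance.

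A winner of type $\theta$ obtains the value $\theta v(q)$, where $v$ is positive, bounded, and strictly increasing. Put $\mu_j=\E_{\mathbf{s}_j}[q]$ and $\nu_j=\E_{\mathbf{s}_j}[v(q)]$. Subtracting $c_1$ from all costs changes neither the equilibria nor the revenue, so we may assume
\[
0=c_1<\cdots<c_m,\qquad 0\le\mu_1<\cdots<\mu_m,\qquad 0<\nu_1<\cdots<\nu_m.
\]
None of these data depends on $n$.

\paragraph{Auction and contract.}
In every auction we consider, the highest bid wins and ties are broken uniformly at random. The winner pays a nonnegative amount determined by the bids, and losers pay nothing.

A \emph{contract} pays the winner $T(q)\ge0$, with finite means $\beta_j=\E_{\mathbf{s}_j}[T(q)]$. It is \emph{monotone} if $T$ is nondecreasing, in which case $\beta_1\le\cdots\le\beta_m$. The auctioneer derives a benefit $\Omega(q)$ from the winner's quality, and we put $\gamma_j=\E_{\mathbf{s}_j}[\Omega(q)]$. Her \emph{revenue} is the expectation of the auction payment plus $\Omega(q)-T(q)$. The main theorem concerns the linear case $T(q)=tq$ and $\Omega(q)=\omega q$, with $t\ge0$ and $\omega>0$.

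\subsection{Strategy, Utility, and Equilibrium}
A strategy $(a,b)$ assigns an action $a(\theta)$ and a bid $b(\theta)\ge0$ to each type. It is a \emph{symmetric equilibrium} if, when all bidders use it, no type of any bidder gains by choosing another action and bid. We call the equilibrium \emph{increasing} if $b$ is strictly increasing. In that case type $\theta$ wins with probability
\[
H(\theta):=D(\theta)^{n-1}.
\]
In the second-price auction, once action $j$ is taken, it is weakly dominant to bid the value of winning, $\theta\nu_j+\beta_j$. As in \citet{bu2026}, equilibria of this auction are understood to use these \emph{natural} bids.

Fix a bidder in a symmetric equilibrium of any auction. Let $x(\theta)$ and $P(\theta)$ be her winning probability and expected payment. Her utility is
\[
U(\theta)=x(\theta)\bigl(\theta\nu_{a(\theta)}+\beta_{a(\theta)}\bigr)-P(\theta)-c_{a(\theta)}.
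\]
Types $\theta<\theta'$ can each copy the other's action and bid. Since neither gains by doing so,
\begin{equation}\label{eq:imitate}
x(\theta)\nu_{a(\theta)}\le\frac{U(\theta')-U(\theta)}{\theta'-\theta}\le x(\theta')\nu_{a(\theta')}.
\end{equation}

\section{Second-Price Auction: Equilibrium and Revenue Maximization}
\label{sec:spa}
We first express the revenue of an increasing equilibrium as welfare minus rent. We then check that the second-price auction has a unique symmetric equilibrium and that it is increasing. Finally, we optimize the contract.

\subsection{Equilibrium Analysis}
Define
\[
\delta_n:=\int_0^B n\bigl(1-D(\theta)\bigr)H(\theta)\,d\theta.
\]
The integrand is the probability that exactly one type exceeds $\theta$, so $\delta_n$ is the expected gap between the two highest types. The integrand is at most $1$ and tends to $0$ pointwise, so $\delta_n\to0$.

\begin{lemma}[Welfare Minus Rent]\label{lem:key}
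In any increasing equilibrium, under any auction and contract,
\begin{equation}\label{eq:action}
a(\theta)\in\argmax_j\bigl\{H(\theta)(\theta\nu_j+\beta_j)-c_j\bigr\}.
\end{equation}
The revenue equals $W-I$, where the welfare $W$ and the rent $I$ are
\[
W=n\int_0^B\bigl[H(\theta)(\theta\nu_{a(\theta)}+\gamma_{a(\theta)})-c_{a(\theta)}\bigr]\,dD(\theta),
\qquad
I=\int_0^B n\bigl(1-D(\theta)\bigr)H(\theta)\,\nu_{a(\theta)}\,d\theta.
\]
In particular, $\nu_1\delta_n\le I\le\nu_m\delta_n$.
\end{lemma}
\begin{proof}
A bidder who changes her action but keeps her bid leaves her winning probability and payment unchanged. This gives~\eqref{eq:action}.

Type $0$ wins with probability zero and takes action $1$, so $U(0)=0$. By~\eqref{eq:imitate}, the function $H\nu_a$ is nondecreasing, and $U(\theta)$ lies between its lower and upper Riemann sums on $[0,\theta]$. Hence $U(\theta)=\int_0^\theta H(z)\nu_{a(z)}\,dz$. By Fubini's theorem, the expected utilities of the $n$ bidders sum to $I$. When we add these utilities to the revenue, all payments and rewards cancel, and what remains is $W$.
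\end{proof}

\begin{proposition}[Unique Symmetric Equilibrium]\label{prop:eq}
Under a monotone contract, the second-price auction has a symmetric equilibrium. Every symmetric equilibrium is increasing, and any two agree at all but finitely many types.
\end{proposition}
\begin{proof}
Suppose that a symmetric equilibrium has $b(\theta)\ge b(\theta')$ for some $\theta<\theta'$. Then $x(\theta)\ge x(\theta')$, and $a(\theta)>a(\theta')$ because the bids are natural. Type $\theta$ thus pays a positive cost, which is optimal only if $x(\theta)>0$. Hence $x(\theta)\nu_{a(\theta)}>x(\theta')\nu_{a(\theta')}$, contradicting~\eqref{eq:imitate}. So the equilibrium is increasing and satisfies~\eqref{eq:action}. In~\eqref{eq:action}, the advantage of a higher action over a lower one is strictly increasing in $\theta$. Each pair of actions therefore ties at most once, which proves uniqueness.

For existence, let
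\[
V(\theta,x)=\max_j\{x(\theta\nu_j+\beta_j)-c_j\},
\]
let $k=k(\theta,x)$ be the smallest maximizer, and put $w(\theta,x)=\theta\nu_k+\beta_k$. Raising $\theta$ or $x$ favors higher actions, so $k$ is nondecreasing in both arguments. Thus $w$ is strictly increasing in $\theta$ and nondecreasing in $x$. Consequently, $a(\theta)=k(\theta,H(\theta))$ and $b(\theta)=w(\theta,H(\theta))$ form a natural strategy with strictly increasing bids.

Against this strategy, any bid wins exactly when the highest opposing type is below some $z\in[0,B]$, up to a null event. The function $V(\theta,\cdot)$ is piecewise linear with slope $w(\theta,\cdot)$, and it vanishes at $0$. With the best action for her bid, type $\theta$ therefore earns
\begin{equation}\label{eq:menu}
V(\theta,H(z))-\int_0^z b(y)\,dH(y)=\int_0^z\bigl[w(\theta,H(y))-w(y,H(y))\bigr]\,dH(y).
\end{equation}
The last integrand is positive for $y<\theta$ and negative for $y>\theta$. So $z=\theta$ is optimal, and $(a(\theta),b(\theta))$ attains this optimum.
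\end{proof}

\subsection{Optimal Contract Design}
Now take $T(q)=tq$ and $\Omega(q)=\omega q$. Write $a_t$, $W_n(t)$, and $R_n(t)$ for the action strategy, welfare, and revenue in the equilibrium of Proposition~\ref{prop:eq}. Let
\[
K=\min_{j\ge2}\frac{(c_j-c_1)-B(\nu_j-\nu_1)}{\mu_j-\mu_1}.
\]

\begin{theorem}[Full Pass-Through]\label{thm:main}
In the second-price auction with any number $m\ge2$ of actions, the following hold.
\begin{enumerate}
    \item For all $n$ and $t$, we have $R_n(t)\le R_n(\omega)+(\nu_m-\nu_1)\delta_n$. The limit $\bar R(t)=\lim_{n}R_n(t)$ exists for every $t$ and is maximized at $t=\omega$.
    \item If $\omega\le K$, then every $t\in[0,K]$ maximizes $R_n$ for every $n$, and $\bar R(t)=B\nu_1+\omega\mu_1$ for these $t$.
    \item If $\omega>K$, then $\omega$ is the only maximizer of $\bar R$. Any rewards $t_n$ with $R_n(t_n)\ge R_n(\omega)$, in particular the optimal rewards,\footnote{Optimal rewards exist, although the proof does not need this. Since $a_t(\theta)$ is nondecreasing in $t$, so is the rent. With~\eqref{eq:peak}, this gives $R_n(t)\le R_n(\omega)$ for $t\ge\omega$. Moreover, $R_n$ is continuous by bounded convergence, because at each $t$ the maximizer in~\eqref{eq:action} is unique for all but finitely many types.} satisfy $t_n\to\omega$ and $R_n(t_n)\to\bar R(\omega)$.
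    \item Let $m=2$ and $\omega>K$, and write $\Delta c=c_2-c_1$, $\Delta\nu=\nu_2-\nu_1$, and $\Delta\mu=\mu_2-\mu_1$. Then
    \[
    \bar R(\omega)=B\nu_2+\omega\mu_2-\Delta c\left(1+\ln\frac{B\Delta\nu+\omega\Delta\mu}{\Delta c}\right).
    \]
    Without a contract, the limiting revenue is $\bar R(0)=B\nu_1+\omega\mu_1$ if $K\ge0$, and
    \[
    \bar R(0)=B\nu_2+\omega\mu_2-\Delta c\left(1+\ln\frac{B\Delta\nu}{\Delta c}+\frac{\omega\Delta\mu}{B\Delta\nu}\right)\qquad\text{if }K<0.
    \]
\end{enumerate}
\end{theorem}

Two comments precede the proof.

\paragraph{The role of $K$.}
The number $K$ is the reward above which type $B$, if sure to win, would leave action $1$. When $\omega\le K$, no investment is worth inducing. When $\omega>K$, part~3 shows that the contract strictly improves the limiting revenue.

\paragraph{Finitely many bidders.}
Part~1 bounds the loss from using $t=\omega$ in a market of any size. For uniform types, the loss is at most $(\nu_m-\nu_1)B/(n+1)$.

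\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x>0$, define the \emph{score} of action $j$ under reward $s$ by
\[
S_j(s;\theta,x)=\theta\nu_j+s\mu_j-c_j/x.
\]
Let $X$ be the highest type, whose law is $d(D^n)=nH\,dD$. Lemma~\ref{lem:key} says that $a_t(\theta)$ maximizes $S_j(t;\theta,H(\theta))$ for $\theta>0$, and that
\begin{equation}\label{eq:score}
W_n(t)=\E\bigl[S_{a_t(X)}(\omega;X,H(X))\bigr],\qquad \nu_1\delta_n\le W_n(t)-R_n(t)\le\nu_m\delta_n.
\end{equation}
So bidders choose by the score at $t$, while welfare counts the score at $\omega$.

\paragraph{Welfare peaks at $\omega$.}
Let $s\ne t$ lie between $t$ and $\omega$, possibly with $s=\omega$. At any positive type, the score of $a_s$ minus the score of $a_t$ is an affine function of the reward. It is nonpositive at $t$ and nonnegative at $s$, so it is nonnegative at $\omega$. Hence
\begin{equation}\label{eq:peak}
W_n(t)\le W_n(s)\qquad\text{whenever $s$ lies between $t$ and $\omega$}.
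\end{equation}
Taking $s=\omega$ and using~\eqref{eq:score}, we obtain the inequality in part~1:
\begin{equation}\label{eq:bound}
R_n(t)\le W_n(\omega)-\nu_1\delta_n\le R_n(\omega)+(\nu_m-\nu_1)\delta_n.
\end{equation}
Under any reward at most $K$, every type below $B$ takes action $1$. So if $t,\omega\le K$, the first inequality in~\eqref{eq:bound} is an equality, and $R_n(t)=\nu_1\E[X]+\omega\mu_1-\nu_1\delta_n\to B\nu_1+\omega\mu_1$. This proves part~2.

\paragraph{The limit.}
Fix $t$. Realize $X$ as $D^{-1}(\lambda^{1/n})$, with $\lambda$ uniform on $(0,1)$. Then $X\to B$ and $H(X)=\lambda^{1-1/n}\to\lambda$. Let $J_t(\lambda)$ maximize $S_j(t;B,\lambda)$. The costs are distinct, so this maximizer is unique for all but finitely many $\lambda$. Wherever it is unique, $a_t(X)=J_t(\lambda)$ for all large $n$.

The score of $a_t(X)$ at $t$ is at least that of action $1$, which is nonnegative. Hence $c_{a_t(X)}/H(X)\le B\nu_m+t\mu_m$, and the integrand in~\eqref{eq:score} is bounded uniformly in $n$. Bounded convergence and $\delta_n\to0$ give
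\begin{equation}\label{eq:limit}
\bar R(t)=\lim_{n\to\infty}W_n(t)=\int_0^1 S_{J_t(\lambda)}(\omega;B,\lambda)\,d\lambda.
\end{equation}
The choice $t=\omega$ maximizes the integrand pointwise, which completes part~1.

\paragraph{Convergence of the optimal reward.}
Among the scores $S_j(t;B,\lambda)$, action $1$ is the unique maximizer for $\lambda<\rho(t)$ and is not a maximizer for $\rho(t)<\lambda<1$, where
\[
\rho(t)=\min\left\{1,\ \min_{j\ge2}\frac{c_j}{B(\nu_j-\nu_1)+t(\mu_j-\mu_1)}\right\}.
\]
Suppose $\omega>K$ and $t\neq\omega$. Then $\rho(\omega)<1$, and the inner minimum is strictly decreasing in $t$, so $\rho(t)\ne\rho(\omega)$. For $\lambda$ strictly between these two numbers, $J_t(\lambda)$ does not maximize the score at $\omega$. By~\eqref{eq:limit}, $\bar R(t)<\bar R(\omega)$.

Now let $R_n(t_n)\ge R_n(\omega)$ for all $n$. If $t_n\not\to\omega$, then some fixed $s\neq\omega$ lies between $t_n$ and $\omega$ for infinitely many $n$. Along these $n$, inequality~\eqref{eq:peak} gives
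\[
R_n(\omega)\le R_n(t_n)\le W_n(t_n)\le W_n(s)\longrightarrow\bar R(s)<\bar R(\omega),
\]
a contradiction. Finally, $R_n(t_n)\to\bar R(\omega)$ by~\eqref{eq:bound}. This proves part~3.

\paragraph{Two actions.}
For $m=2$, the action $J_t$ equals $1$ below $\rho(t)$ and $2$ above it, so~\eqref{eq:limit} reads
\[
\bar R(t)=B\nu_2+\omega\mu_2-\rho(t)(B\Delta\nu+\omega\Delta\mu)+\Delta c\,\ln\rho(t).
\]
Part~4 follows by substitution. We have $\rho(\omega)=\Delta c/(B\Delta\nu+\omega\Delta\mu)$, while $\rho(0)=1$ if $K\ge0$ and $\rho(0)=\Delta c/(B\Delta\nu)$ if $K<0$.
\end{proof}

\section{Other Auction Rules and Other Contracts}
\label{sec:other}
Lemma~\ref{lem:key} assumes neither second-price payments nor linearity. We first use this to recover the revenue equivalence theorem of \citet{bu2026} and its application to the first-price auction.

\begin{corollary}[Revenue Equivalence]\label{cor:equiv}
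Fix a monotone contract. Every increasing equilibrium of every auction yields the same revenue as the second-price auction, and the first-price auction has such an equilibrium. Hence Theorem~\ref{thm:main} applies to the first-price auction, and to every auction that has an increasing equilibrium for each $n$ and $t$.
\end{corollary}
\begin{proof}
Condition~\eqref{eq:action} determines $a$ at all but finitely many types, and $a$ determines $W$ and $I$.

For the first-price auction, take $(a,b)$ from the proof of Proposition~\ref{prop:eq} and set
\[
\hat b(z)=\frac{1}{H(z)}\int_0^z b(y)\,dH(y)\quad(z>0),\qquad \hat b(0)=\lim_{y\downarrow0}b(y).
\]
As a running average of a strictly increasing function, $\hat b$ is continuous and strictly increasing. Against opponents using $\hat b$, a bid outside its range does no better than the nearest endpoint. The bid $\hat b(z)$, with the best action, earns exactly~\eqref{eq:menu}, which is maximized at $z=\theta$. So $(a,\hat b)$ is an equilibrium.
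\end{proof}

\begin{corollary}[Nonlinear Contracts and Benefits]\label{cor:nonlinear}
Let $\Omega$ be nonnegative, bounded, and nondecreasing. No increasing equilibrium of any auction, under any contract, earns more than $(\nu_m-\nu_1)\delta_n$ above the revenue of the second-price auction with $T=\Omega$.
\end{corollary}
\begin{proof}
When $T=\Omega$, we have $\beta_j=\gamma_j$, so~\eqref{eq:action} maximizes the integrand of $W$ pointwise. Any other increasing equilibrium therefore has weakly lower welfare, and the two rents differ by at most $(\nu_m-\nu_1)\delta_n$.
\end{proof}

In particular, when the benefit is linear, linear contracts are asymptotically optimal among all monotone contracts in the second-price auction.

\section{Conclusion and Future Work}
\label{sec:conclusion}
The full pass-through theorem follows from two facts: passing the benefit through maximizes welfare, and competition removes the rent under every contract. We have kept the original assumptions of symmetric bidders, symmetric equilibria, and allocation to the highest bid. The joint choice of a reserve price and a contract, raised by \citet{bu2026}, lies outside our argument, as do asymmetric equilibria. In both cases the winning probability can change with the contract, so welfare can no longer be compared one type at a time.

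\end{document}
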